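\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tp}{\widetilde{\varphi}}
\DeclareMathOperator{\spa}{span}

\title[Hypercyclic Bergman--Toeplitz operators]{Hypercyclic Bergman--Toeplitz operators via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leng, Zhang and Zhao recently gave conditions under which the Toeplitz operator with symbol $a\overline{z}+p(z)$ is mixing, chaotic and frequently hypercyclic on the Bergman space. We give a short proof of their theorem. The main difficulty, which is the completeness of the eigenvectors, is settled by a single contour integral that expresses every polynomial in terms of them. The same formula allows one of the hypotheses to be weakened to a necessary condition. We also write down an explicit harmonic symbol whose Toeplitz operator is hypercyclic on the Hardy space but not on the Bergman space.
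\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We write $\NN=\{0,1,2,\dots\}$ and $\NN_+=\NN\setminus\{0\}$. The open unit disk is $\DD$, its boundary is $\TT$, and
\[
\widehat{\DD}=\CC\setminus\overline{\DD},\qquad \DD_0=\DD\setminus\{0\},\qquad \overline{\DD}_0=\overline{\DD}\setminus\{0\}.
\]

The \textit{Bergman space} $L_a^2$ consists of the analytic functions on $\DD$ that are square integrable for normalized area measure. If $P$ is the orthogonal projection of $L^2(\DD)$ onto $L_a^2$, then a function $\varphi$ continuous on $\overline{\DD}$ induces the \textit{Bergman--Toeplitz operator} $T_\varphi f=P(\varphi f)$. Using instead the projection of $L^2(\TT)$ onto the Hardy space $H^2$, one obtains the \textit{Hardy--Toeplitz operator} $\mathbf{T}_\varphi$. The symbols considered here, and the meromorphic functions that agree with them on $\TT$, are
\[
\varphi(z)=a\overline{z}+p(z)\qquad\textrm{and}\qquad \tp(z)=\frac{a}{z}+p(z),
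\]
where $a\in\CC\setminus\{0\}$ and $p$ is analytic in a neighborhood of $\overline{\DD}$.

The first hypercyclic Toeplitz operators had co-analytic symbols; they were found by Rolewicz \cite{Rol} and by Godefroy and Shapiro \cite{GS}. On the Hardy space, Shkarin \cite{Shk} treated the case of linear $p$, and Baranov and Lishanskii proved a result which contains the following.

\begin{thm}[\cite{BL}]\label{thm:BL}
If $\tp$ is univalent on $\overline{\DD}_0$ and the set $\CC\setminus\tp(\DD_0)$ meets both $\DD$ and $\widehat{\DD}$, then $\mathbf{T}_\varphi$ is hypercyclic on $H^2$.
\end{thm}

On the Bergman space, Leng and Zhao \cite{LZ} studied polynomial $p$, and Abad \cite{Aba} settled the linear case by means of orthogonal polynomials. For general $p$, Leng, Zhang and Zhao obtained the theorem which is the subject of this paper.

\begin{thm}[{\cite[Theorem 3.5]{LZZ}}]\label{thm:main}
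Let $\varphi(z)=a\overline{z}+p(z)$, with $a\neq0$ and $p$ analytic in a neighborhood of $\overline{\DD}$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is an $R>1$ such that $\tp$ is univalent on $R\DD_0$;
\item the spectrum $\sigma(T_\varphi)$ meets both $\DD$ and $\widehat{\DD}$;
\item $\displaystyle\inf\left\{\left|\frac{z^2p'(z)}{a}-\frac{m+2}{m+1}\right| : z\in\DD_0,\ m\in\NN\right\}>0$.
\end{enumerate}
Then $T_\varphi$ is hypercyclic, weakly mixing, mixing, chaotic and frequently hypercyclic on $L_a^2$.
\end{thm}

The heart of the matter is that the eigenvectors $f_\lambda$ of $T_\varphi$ span a dense subspace. In \cite{LZZ}, their coefficients are described by a recurrence as polynomials in $\lambda$, and a series of these polynomials is evaluated at an auxiliary Toeplitz operator by the analytic functional calculus. To justify this step, the spectrum of the auxiliary operator is located with the help of the spectral description of Guo, Zhao and Zheng \cite{GZZ}, an analysis of isolated spectral points, and an antiunitary symmetry.

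In Section \ref{S3} we replace all of this by a direct argument. The operators
\[
A_\lambda f=f(0)+z(T_\varphi-\lambda I)f
\]
are invertible for $\lambda$ inside the curve $\varphi(\TT)$, and $f_\lambda=A_\lambda^{-1}1$. Any solution of $(T_\varphi-\lambda I)u=h$ therefore satisfies $u=u(0)f_\lambda+A_\lambda^{-1}(zh)$. When this is integrated along a suitable closed curve, the left side returns $h$ and the last term disappears by Cauchy's theorem. Thus $h$ is an integral of eigenvectors. Apart from basic complex analysis and the Fredholm index, the proof uses only a textbook criterion for passing from eigenvectors to dynamics.

Several ingredients come from earlier work. The idea of exploiting (a) and (c) by a slight dilation is taken from \cite[Lemma 3.4]{LZZ}; here it appears as the restriction of $T_\varphi$ to functions on a larger disk. Identity \eqref{eq:ode} below is a form of \cite[Lemma 2.1]{SZ}. Lemma \ref{lem:outside} is, after rescaling, a special case of the results in \cite[Section 2]{GZZ}, and we prove it by their residue argument, shortened by passing to a primitive. The eigenvectors themselves were computed in \cite{GZZ, Aba}. Adding a side condition to make a Fredholm operator invertible is a standard device, as is the integration of a local resolvent (see \cite{LN}).

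We add two complements, neither of which is needed for Theorem \ref{thm:main}. Theorem \ref{thm:sharp} shows that the uniform bound in (c) can be dropped: it is necessary and sufficient that the differences in (c) never vanish. In Section \ref{S4} we reprove, with an explicit symbol, the result \cite[Theorem 4.1]{LZZ} that $\mathbf{T}_\varphi$ can be hypercyclic when $T_\varphi$ is not.

\section{Preliminaries}\label{S2}

\noindent\textbf{2.1.~Linear dynamics}
\vspace{5pt}

Let $T$ be a bounded operator on a separable complex Banach space $X$. It is \textit{hypercyclic} if some orbit $\{T^nx:n\in\NN\}$ is dense, and \textit{frequently hypercyclic} if some orbit visits each nonempty open set along a set of integers of positive lower density. It is \textit{chaotic} if it is hypercyclic and its periodic points are dense. It is \textit{mixing} (respectively, \textit{weakly mixing}) if, for all nonempty open sets $U$ and $V$, the set $\{n:T^n(U)\cap V\neq\varnothing\}$ is cofinite (respectively, contains arbitrarily long intervals). Mixing implies weak mixing, and each of these properties implies hypercyclicity; see \cite{BM, GP}.

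The following criterion is obtained by applying the frequent hypercyclicity criterion to the Fourier coefficients of $E$.

\begin{thm}[{\cite[Theorem 9.22]{GP}}]\label{thm:criterion}
Suppose that $E:\TT\to X$ is of class $C^2$, that $TE(\lambda)=\lambda E(\lambda)$ for all $\lambda\in\TT$, and that $\spa E(\TT)$ is dense in $X$. Then $T$ is mixing, chaotic and frequently hypercyclic.
\end{thm}

\noindent\textbf{2.2.~Toeplitz operators}
\vspace{5pt}

Until the end of Section \ref{S3} we assume (a), and we fix $R>1$ such that $p$ is analytic on $R\DD$ and $\tp$ is univalent on $R\DD_0$.

\vspace{5pt}
\noindent\textit{2.2.1. A basic identity}
\vspace{5pt}

The monomials form an orthogonal basis of $L_a^2$ with $\|z^n\|^2=\frac{1}{n+1}$. Hence $T_{\overline{z}}1=0$ and $T_{\overline{z}}z^n=\frac{n}{n+1}z^{n-1}$ for $n\geqslant1$. In other words, $zT_{\overline{z}}f=f-Kf$, where $K$ is the diagonal operator $Kz^n=\frac{z^n}{n+1}$. Consequently,
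\begin{equation}\label{eq:basic}
z(T_\varphi-\lambda I)f=q_\lambda f-aKf,\qquad\textrm{where}\quad q_\lambda=z(\tp-\lambda)=a+z(p-\lambda).
\end{equation}
If $F$ is the primitive of $f$ with $F(0)=0$, then $zKf=F$, and \eqref{eq:basic} becomes
\begin{equation}\label{eq:ode}
z^2(T_\varphi-\lambda I)f=z^2(\tp-\lambda)F'-aF.
\end{equation}

For $1\leqslant r<R$, let $X_r$ be the Bergman space of the disk $r\DD$. It is continuously embedded in $X_1=L_a^2$. On $X_r$, the operator $K$ is compact, multiplication by $p$ is bounded, and $T_{\overline{z}}$ is a backward shift with the bounded weights $r^{-1}\sqrt{n/(n+1)}$. So $T_\varphi$ restricts to a bounded operator $S_r$ on $X_r$, and $S_1=T_\varphi$.

We call a point $w\in R\DD_0$ \textit{exceptional} if, for some $n\in\NN_+$,
\begin{equation}\label{eq:exc}
\frac{a}{w^2\tp'(w)}=n,\qquad\textrm{or equivalently}\qquad \frac{w^2p'(w)}{a}=\frac{n+1}{n}.
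\end{equation}

\vspace{5pt}
\noindent\textit{2.2.2. The interior of the symbol curve}
\vspace{5pt}

Let $\Omega$ be the interior of the Jordan curve $\tp(\TT)$; it is a simply connected domain. The set $\tp(\DD_0)$ is open, connected and unbounded. By univalence, it is the part of the closed set $\tp(\overline{\DD}_0)$ lying off the curve, so it is also relatively closed in $\CC\setminus\tp(\TT)$. It is therefore the exterior of the curve, and
\begin{equation}\label{eq:omega}
\overline{\Omega}=\CC\setminus\tp(\DD_0),\qquad \Omega=\CC\setminus\tp(\overline{\DD}_0).
\end{equation}
In particular, $\tp(w)\in\Omega$ whenever $1<|w|<R$.

\section{Dynamical properties of \texorpdfstring{$T_{a\overline{z}+p}$}{the Toeplitz operator}}\label{S3}

We begin with the values of $\lambda$ that $\tp$ takes.

\begin{lem}\label{lem:outside}
Let $1\leqslant r<R$, $w\in r\DD_0$ and $\lambda=\tp(w)$. Then $S_r-\lambda I$ is Fredholm of index $0$. If $w$ is not exceptional, it is invertible.
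\end{lem}

\begin{proof}
Each of the functions $z$ and $q_\lambda$ has exactly one zero in $r\overline{\DD}$, which is simple and lies in $r\DD$. Multiplication by either of them is thus Fredholm of index $-1$ on $X_r$. Since $K$ is compact, \eqref{eq:basic} shows that $S_r-\lambda I$ is Fredholm of index $0$.

If it is not invertible, its kernel contains some $f\neq0$, and \eqref{eq:ode} gives
\[
\frac{F'}{F}=\frac{a}{z^2(\tp-\lambda)}.
\]
The residue of the left side at $w$ belongs to $\NN$. That of the right side is the nonzero number $a/(w^2\tp'(w))$. Hence $w$ is exceptional.
\end{proof}

For the values that $\tp$ omits, we use the operators on $L_a^2$ given by
\[
A_\lambda f=f(0)+z(T_\varphi-\lambda I)f=f(0)+q_\lambda f-aKf.
\]

\begin{lem}\label{lem:inside}
The operator $A_\lambda$ is injective for every $\lambda\in\CC$ and invertible for $\lambda\in\Omega$. The vectors $f_\lambda=A_\lambda^{-1}1$ depend analytically on $\lambda\in\Omega$ and satisfy $T_\varphi f_\lambda=\lambda f_\lambda$.
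\end{lem}

\begin{proof}
Let $cz^n$ be the first nonzero term in the Taylor series of $f$. The coefficient of $z^n$ in $A_\lambda f$ is $c$ if $n=0$, and $\frac{n}{n+1}ac$ if $n\geqslant1$. So $A_\lambda$ is injective.

For $\lambda\in\Omega$, the function $q_\lambda$ has no zeros in $\overline{\DD}$ by \eqref{eq:omega}. Then $A_\lambda$ is an injective compact perturbation of an invertible multiplication operator, and so it is invertible. As $A_\lambda$ is affine in $\lambda$, its inverse is analytic on $\Omega$. Evaluating $A_\lambda f_\lambda=1$ at the origin gives $f_\lambda(0)=1$, and hence $z(T_\varphi-\lambda I)f_\lambda=0$.
\end{proof}

Let $\mathcal{N}$ be the closed linear span of $\{f_\lambda:\lambda\in\Omega\}$ in $L_a^2$. The next lemma is the key step.

\begin{lem}\label{lem:cauchy}
Let $1<s<r<R$ and $h\in L_a^2$. Suppose that $\lambda\mapsto u_\lambda$ is an analytic map from $\tp(r\DD_0)$ into $L_a^2$ with $(T_\varphi-\lambda I)u_\lambda=h$. Then
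\begin{equation}\label{eq:expansion}
h=\frac{1}{2\pi\ii}\int_\gamma u_\lambda(0)f_\lambda\dd\lambda,\qquad\textrm{where}\quad\gamma(t)=\tp(s\ee^{\ii t}),\quad 0\leqslant t\leqslant2\pi.
\end{equation}
In particular, $h\in\mathcal{N}$.
\end{lem}

\begin{proof}
For large $|\lambda|$ we have $u_\lambda=(T_\varphi-\lambda I)^{-1}h$, so $\lambda u_\lambda\to-h$ as $\lambda\to\infty$. Also $w\tp'(w)/\tp(w)\to-1$ as $w\to0$. The function $w\mapsto\tp'(w)u_{\tp(w)}$, which is analytic on $r\DD_0$, therefore has residue $h$ at the origin. This means that
\[
h=\frac{1}{2\pi\ii}\int_\gamma u_\lambda\dd\lambda.
\]
The curve $\gamma$ lies in $\Omega$, and $A_\lambda u_\lambda=u_\lambda(0)+zh$ by the definition of $A_\lambda$. Thus, on $\gamma$,
\[
u_\lambda=u_\lambda(0)f_\lambda+A_\lambda^{-1}(zh).
\]
The last term is analytic on the simply connected domain $\Omega$, so its integral over $\gamma$ is zero.
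\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: completeness.} By (c) and the uniform continuity of $z^2p'(z)$ near $\overline{\DD}$, there is an $r\in(1,R)$ such that $r\DD_0$ contains no exceptional point. By Lemma \ref{lem:outside}, $\tp(r\DD_0)$ lies in the resolvent set of $S_r$. For any polynomial $h$, Lemma \ref{lem:cauchy} applies with $u_\lambda=(S_r-\lambda I)^{-1}h$ and gives $h\in\mathcal{N}$. Hence $\mathcal{N}=L_a^2$.

\textit{Step 2: dynamics.} Since $\DD_0$ contains no exceptional point, Lemma \ref{lem:outside} for $S_1$ and \eqref{eq:omega} give $\sigma(T_\varphi)\subseteq\overline{\Omega}$. By (b), the domain $\Omega$ meets both $\DD$ and $\widehat{\DD}$, so it contains an open arc of $\TT$. Take a smooth function $\chi\not\equiv0$ on $\TT$ with compact support in this arc. Put $E(\lambda)=\chi(\lambda)f_\lambda$ on the arc and $E(\lambda)=0$ elsewhere on $\TT$.

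If $g$ is orthogonal to $E(\TT)$, then the analytic function $\lambda\mapsto\langle f_\lambda,g\rangle$ vanishes on an arc, and hence on $\Omega$. Since $\mathcal{N}=L_a^2$, we get $g=0$. By Theorem \ref{thm:criterion}, $T_\varphi$ is mixing, chaotic and frequently hypercyclic. It is then also weakly mixing and hypercyclic.
\end{proof}

In the rest of this section we sharpen Theorem \ref{thm:main}. Condition (c) excludes exceptional points from $\overline{\DD}_0$, whereas the necessary condition of \cite[Theorem 3.1 and Lemma 2.11]{LZZ} excludes them only from $\DD_0$. The next lemma explains why those on $\TT$ do no harm.

\begin{lem}\label{lem:range}
Let $w\in R\DD_0$ be exceptional and $\lambda=\tp(w)$. Then $T_\varphi-\lambda I$ has dense range in $L_a^2$ if and only if $|w|\geqslant1$.
\end{lem}

\begin{proof}
Let $n$ be as in \eqref{eq:exc}, and put $LG=z^2(\tp-\lambda)G'-aG$ for $G$ analytic near $w$. The operator $L$ does not lower the order of vanishing at $w$, and
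\[
L(z-w)^k=a\Big(\frac{k}{n}-1\Big)(z-w)^k+O\big((z-w)^{k+1}\big).
\]
On the space of germs modulo $(z-w)^{n+1}$, it thus induces a triangular matrix whose last diagonal entry is $0$. Choose a nonzero linear functional $\ell_0$ on this space with $\ell_0\circ L=0$, and set $\ell(h)=\ell_0(z^2h)$. As $w\neq0$, this is a nontrivial linear combination of $h(w),\dots,h^{(n)}(w)$. For any $r\in[1,R)$ with $r>|w|$, it is a nonzero bounded functional on $X_r$, and it annihilates the range of $S_r-\lambda I$ by \eqref{eq:ode}. If $|w|<1$, we take $r=1$ and see that the range of $T_\varphi-\lambda I$ is not dense.

Now let $1\leqslant|w|<r<R$. The injective map $A_\lambda$ sends $\ker(S_r-\lambda I)$ into the constants, so this kernel has dimension at most $1$. Since the index is $0$, the range of $S_r-\lambda I$ has codimension at most $1$ in $X_r$, and must equal $\ker\ell$. In particular, it contains $(z-w)^{n+1}g$ for every polynomial $g$. These functions are dense in $L_a^2$, because $T_{z-w}$ has dense range. Indeed, its adjoint $T_{\overline{z}}-\overline{w}I$ is injective, since $\|T_{\overline{z}}f\|\leqslant\|\overline{z}f\|<\|f\|$ for $f\neq0$.
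\end{proof}

\begin{thm}\label{thm:sharp}
Assume Conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm:main}. Then each of the five dynamical properties in that theorem is equivalent to
\begin{equation}\label{eq:sharp}
\frac{z^2p'(z)}{a}\neq\frac{m+2}{m+1}\qquad\textrm{for all } z\in\DD_0 \textrm{ and } m\in\NN.
\end{equation}
\end{thm}

\begin{proof}
If $T_\varphi$ is hypercyclic, then $T_\varphi-\lambda I$ has dense range for every $\lambda$ (see \cite[Proposition 1.17]{BM}), and \eqref{eq:sharp} follows from Lemma \ref{lem:range}.

Conversely, assume \eqref{eq:sharp}. By Step 2 above, it is enough to show that $\mathcal{N}=L_a^2$. Fix $r\in(1,R)$. By univalence, $a/(w^2\tp'(w))$ extends analytically to $R\DD$, with value $-1$ at the origin. On $r\overline{\DD}$ it therefore takes only finitely many values in $\NN_+$, each at finitely many points. So $r\DD_0$ contains finitely many exceptional points. By Lemma \ref{lem:outside}, the part of $\sigma(S_r)$ in $\tp(r\DD_0)$ is finite and consists of images of such points.

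An isolated spectral point $\lambda$ at which $S_r-\lambda I$ is Fredholm has a Riesz projection of finite rank, and so is a pole of the resolvent (see \cite[Chapter XI]{Con}). Let $Q$ be the monic polynomial whose zeros are the poles in $\tp(r\DD_0)$, counted with their orders, and write $Q(t)-Q(\lambda)=(t-\lambda)Q_1(t,\lambda)$. For any polynomial $g$, the function
\[
u_\lambda=Q(\lambda)(S_r-\lambda I)^{-1}g+Q_1(S_r,\lambda)g
\]
extends analytically to $\tp(r\DD_0)$ and satisfies $(T_\varphi-\lambda I)u_\lambda=Q(T_\varphi)g$. Lemma \ref{lem:cauchy} gives $Q(T_\varphi)g\in\mathcal{N}$. By \eqref{eq:sharp} and Lemma \ref{lem:range}, every linear factor of $Q(T_\varphi)$ has dense range, and hence so does $Q(T_\varphi)$. Thus $\mathcal{N}=L_a^2$.
\end{proof}

\section{An explicit symbol that separates the Hardy and Bergman spaces}\label{S4}

The symbol in \cite[Theorem 4.1]{LZZ} is built from a dilated spirallike function, and its parameters come from an existence argument based on Rouch\'e's theorem. We follow the same plan of dilating a univalent function, but start from a classical spiral-slit mapping, for which an exceptional point can be read off. With the principal branch of the power, let
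\[
b=\sqrt{1-\ee^{-\pi}},\qquad \psi(z)=\Big(\frac1z-\frac1b\Big)(1-bz)^{\ii}.
\]
The function $\psi(z)-1/z$ is analytic on $b^{-1}\DD$. For $0<\rho<1$, define
\[
\varphi_\rho(z)=\frac{\overline{z}}{\rho}+\Big(\psi(\rho z)-\frac{1}{\rho z}\Big).
\]
This symbol is harmonic near $\overline{\DD}$. It has $a=1/\rho$ and $\tp_\rho(z)=\psi(\rho z)$.

\begin{thm}\label{thm:example}
If $b<\rho<1$, then $\mathbf{T}_{\varphi_\rho}$ is hypercyclic on $H^2$, and $T_{\varphi_\rho}$ is not hypercyclic on $L_a^2$.
\end{thm}

We first verify the known univalence of $\psi$.

\begin{lem}\label{lem:spiral}
The function $\psi$ is univalent on $\DD_0$. For $0<\rho<1$, the set $\psi(\rho\DD_0)$ omits the points $\psi(1)\in\DD$ and $\psi(-1)\in\widehat{\DD}$.
\end{lem}

\begin{proof}
For $z\in\TT$, write $\log(1-bz)=x+\ii y$ with $x$ and $y$ real. Then
\[
\psi(z)=-b^{-1}(1-b\overline{z})(1-bz)^{\ii}=-b^{-1}\ee^{(1+\ii)(x-y)}.
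\]
So $J=\psi(\TT)$ is an arc of a logarithmic spiral. The loop $\psi|_{\TT}$ factors through the real function $x-y$, and hence is contractible in $J$. Since $\psi$ has one simple pole in $\DD$, the argument principle shows that it takes every value outside $J$ exactly once in $\DD_0$. If two distinct points had the same image, the open mapping theorem would give a nonempty open set of values taken twice. This is impossible, because $J$ has empty interior.

By univalence, the open set $\psi(\rho\DD_0)$ omits $\psi(\pm t)$ for $\rho<t<1$, so it omits the limits $\psi(\pm1)$. Finally, $|\psi(\pm1)|=b^{-1}\mp1$ and $\frac12<b<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The first assertion follows from Lemma \ref{lem:spiral} and Theorem \ref{thm:BL}. For the second, note that
\[
\psi(b)=0\qquad\textrm{and}\qquad b^2\psi'(b)=-(1-b^2)^{\ii}=-\ee^{-\pi\ii}=1.
\]
At $w=b/\rho\in\DD_0$ we thus have $\tp_\rho(w)=0$ and $w^2\tp_\rho'(w)=a$. Differentiating \eqref{eq:ode} at $w$, with $\lambda=0$, gives $(z^2T_{\varphi_\rho}f)'(w)=0$ for every $f\in L_a^2$. The range of $T_{\varphi_\rho}$ therefore lies in a closed hyperplane, and no orbit is dense.
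\end{proof}

\begin{remark}
The same family shows that Theorem \ref{thm:sharp} covers symbols to which Theorem \ref{thm:main} does not apply. A classical distortion theorem (see \cite[Chapter 4]{Dur}) states that $|\log g'(\zeta)|\leqslant-\log(1-|\zeta|^{-2})$ whenever $g(\zeta)=\zeta+O(1)$ is univalent on $\widehat{\DD}$. For $g(\zeta)=\psi(1/\zeta)$ and $0<|z|<b$, it gives $|\log(-z^2\psi'(z))|<\pi$, so that $z^2\psi'(z)$ is not a positive number. Hence $\varphi_\rho$ satisfies \eqref{eq:sharp} when $\rho\leqslant b$.

Conditions (a) and (b) hold by Lemma \ref{lem:spiral}, since $\psi(\pm1)\in\overline{\Omega}\subseteq\sigma(T_{\varphi_\rho})$ by \eqref{eq:omega} and Lemma \ref{lem:inside}. Thus, for $0<\rho<1$, the operator $T_{\varphi_\rho}$ is hypercyclic exactly when $\rho\leqslant\sqrt{1-\ee^{-\pi}}$. At the endpoint, $w=1$ is exceptional and (c) fails.
\end{remark}

\end{document}
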